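\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\Top}{\mathsf{Top}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Universality of births and deaths in three parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which births, deaths and higher syzygies can occur together in a persistence module with three parameters. Fix a finite set of places where Betti numbers may be non-zero, and record some of the birth multiplicities of all finite length modules that respect it. We show that every recursively enumerable submonoid of $\N^s$ arises in this way, over every field. Over a computable field no other sets arise. It follows that no algorithm decides whether there is a finite length $\Z^3$-graded $k[X_1,X_2,X_3]$-module with prescribed Betti degrees, and that the cone of Betti tables in a bounded range of degrees need not be semialgebraic. The finiteness theorems of Boij--S\"oderberg theory therefore fail for three or more parameters.
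\end{abstract}

\maketitle

\section{Introduction}

A persistence module with one parameter is described by its barcode, a list of births and deaths together with a pairing between them. It is easy to tell which lists occur: each death needs its own earlier birth. A module with $d$ parameters is a $\Z^d$-graded module over $k[X_1,\dots,X_d]$, and Carlsson and Zomorodian~\cite{CZ} showed that no discrete invariant classifies these when $d\ge2$. What remains are the multisets $\xi_0$ and $\xi_1$ of births and deaths and, more generally, the multigraded Betti table. Hyry and Klemetti~\cite{HK} defined births and deaths over an arbitrary poset and used them to characterize finite presentation. This article is about the converse question: which finite data come from a module?

For the standard $\Z$-grading there is a very good answer. By the Boij--S\"oderberg conjectures~\cite{BS1}, proved in~\cite{EFW,ES} and extended in~\cite{BS2}, the Betti tables in a bounded range of degrees span a rational polyhedral cone with explicit extremal rays. In particular, one can decide which sets of degrees are the Betti degrees of a module. Erman~\cite{Erman} showed further that these tables form a finitely generated monoid. Finding a multigraded counterpart is a well-known problem, see the survey~\cite{Fl2}. We will show that with three parameters the answer is as complicated as any computation can be.

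Let us be more precise. For a $d$-parameter module $M$ and $p\in\Z^d$, write $\beta_{i,p}(M)$ for the $i$-th Betti number in degree $p$. Thus $\beta_{0,p}$ counts the births at $p$ and $\beta_{1,p}$ the deaths. The \emph{shape} of $M$ is the set
\[
\Sh(M):=\{(i,p)\mid \beta_{i,p}(M)\ne0\}.
\]
Given a finite set $\B\subseteq\N\times\Z^d$ and points $p_1,\dots,p_s$, consider
\begin{equation}\label{eq:set}
\{(\beta_{0,p_1}(M),\dots,\beta_{0,p_s}(M))\mid M\text{ has finite length and }\Sh(M)\subseteq\B\}.
\end{equation}
This is a submonoid of $\N^s$, and it is recursively enumerable when $k$ is computable. Our main result, Theorem~\ref{thm:main}, says that for $d\ge3$ \emph{every} recursively enumerable submonoid of $\N^s$ has the form~\eqref{eq:set}. The set $\B$ can be computed and does not depend on the field.

It follows that the possible shapes cannot be recognized by an algorithm (Corollary~\ref{cor:undecidable}). The cone of Betti tables in a fixed box need not be polyhedral, or even semialgebraic (Corollary~\ref{cor:cone}). The best constant in an inequality between two Betti numbers, for modules with shape in a given finite set, can be $\pi$ or a non-computable number (Corollary~\ref{cor:constants}).

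The proof has three steps. First, we observe that a finite length module whose Betti degrees lie on the three planes $p_i=p_j$ is constant along hexagons that wind around the diagonal of $\Z^3$. It can therefore be described by a two-parameter module with an automorphism $Y$, the monodromy (Proposition~\ref{prop:rotation}). Secondly, we use the Betti degrees of this two-parameter module to impose any system of extensions and direct sums on finitely many $k[Y^{\pm1}]$-modules (Theorem~\ref{thm:systems}). Finally, such systems can multiply the sizes of all Jordan blocks of $Y-1$ by a given integer (Lemma~\ref{lem:dilation}). This lets a Jordan block play the role of the memory of a register machine.

The closest earlier work concerns multigraded resolutions that are pure in the total degree. Fl{\o}ystad~\cite{Fl1} determined the linear span of their Betti tables. Boij and Fl{\o}ystad~\cite{BF} determined their cone in two variables, and showed by an example that the same description fails in three. Berkesch, Erman and Kummini~\cite{BEK} found many further extremal bigraded tables, and Eisenbud and Erman~\cite{EE} constructed multigraded inequalities. The form of our theorem is modelled on Matiyasevich's theorem~\cite{Mat} and on Vakil's Murphy's law~\cite{Vakil}, although we use neither. Two of our constructions have analogues for Legendrian links. The exchange of bars in Proposition~\ref{prop:complete} imitates a switch of a normal ruling~\cite{CP,Fuchs}, and the rotation about the diagonal resembles front spinning~\cite{EES}. Storing registers in prime exponents is an idea of Minsky~\cite{Minsky} and Conway~\cite{Conway}.

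Only elementary homological algebra is needed. For register machines and recursively enumerable sets, we refer to~\cite{Minsky}.

\section{Betti tables and monodromy}

\subsection{Births, deaths and Koszul homology}

Let $k$ be a field. A \emph{$d$-parameter module} is a functor $M$ from $\Z^d$ to finite-dimensional $k$-vector spaces. It has finite length if its support is finite. We call the maps $M(p-e_j)\to M(p)$ its \emph{steps}. To give $M$ is to give its values and steps in such a way that all unit squares commute.

The \emph{Koszul complex at $p$} is the total complex of the cube of spaces $M(p-\sum_{j\in J}e_j)$, where $J\subseteq\{1,\dots,d\}$ contributes in degree $|J|$. We denote its homology by $H_i(M,p)$, so that $\beta_{i,p}(M)=\dim H_i(M,p)$. The spaces $H_0(M,p)$ and $H_1(M,p)$ are the cokernel and the kernel of
\[
\colim_{q<p}M(q)\to M(p).
\]
Hence the points where they are non-zero are the births and deaths of~\cite[Section~3.2]{HK}.

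Write $\mathbf 1=(1,\dots,1)$. The space $H_d(M,p+\mathbf 1)$ is the socle of $M$ at $p$. So if $M$ has finite length and $M(p)\neq0$, then there are $q\le p\le q'$ with $\beta_{0,q}\ne0$ and $\beta_{d,q'+\mathbf 1}\neq0$.

\begin{remark}\label{rem:square}
Suppose that in a commutative square both maps out of the initial vertex are isomorphisms. Then the total complex is naturally quasi-isomorphic to the diagonal map of the square, placed in degrees $1$ and $0$.
\end{remark}

\subsection{Plane modules}

Let $\A$ be the category of finite-dimensional $k[Y^{\pm1}]$-modules, and put $T:=Y-1$. A \emph{plane module} is a functor $N\colon\Z^2\to\A$ with finite support. Its Koszul homology consists of objects of $\A$, and its shape is defined as before. By a \emph{line} we mean a row or a column of $\Z^2$.

\begin{lemma}\label{lem:lines}
Let $N$ be a plane module and $L$ a line.
\begin{itemize}
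\item[1)] If $p\in L$ and the Koszul homology vanishes at all $q\le p$ on $L$, then the step into $p$ perpendicular to $L$ is an isomorphism.
\item[2)] Suppose that the part of $\Sh(N)$ on $L$ is contained in $\{(i,p),(i+1,p')\}$, where $p<p'$. Then $H_i(N,p)\cong H_{i+1}(N,p')$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\in L$, let $C(q)$ be the two-term complex given by the step into $q$ perpendicular to $L$, and let $q^-$ be the predecessor of $q$ on $L$. The cone of $C(q^-)\to C(q)$ is the Koszul complex at $q$, and $C(q)=0$ far out in both directions. This gives 1). In 2), the complexes $C(p^-)$ and $C(p')$ are acyclic, and $C(p)\to C(p'^-)$ is a quasi-isomorphism. Both sides are therefore isomorphic to $H_i(C(p))$.
\end{proof}

\begin{definition}
Let $\Omega:=\{(u,v)\mid u\le0\le v\}$. A plane module $N$ is \emph{capped} if its support lies in $\Omega$ and the step $N(-1,0)\to N(0,0)$ is surjective with kernel $TN(-1,0)$.
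\end{definition}

\subsection{Rotation about the diagonal}

Consider the order-preserving map
\[
\varphi\colon\Z^3\to\Z^2,\qquad \varphi(p)=(\min_jp_j,\ \max_jp_j).
\]
For $u<v$, the fibre $\varphi^{-1}(u,v)$ is a hexagonal cycle of unit steps around the diagonal. Its six vertices are the permutations of $(u,u,v)$ and $(u,v,v)$. We orient all these cycles in the same sense.

\begin{definition}
A three-parameter module of finite length is \emph{round} if its support lies in $\varphi^{-1}(\Omega)$ and all its steps within a fibre of $\varphi$ are isomorphisms.
\end{definition}

\begin{lemma}\label{lem:round}
Let $M$ be a three-parameter module of finite length with support in $\varphi^{-1}(\Omega)$. Then $M$ is round if and only if its Koszul homology vanishes at all points with three distinct coordinates.
\end{lemma}

\begin{proof}
Up to a permutation of the coordinates, a step within a fibre has the form $(u,w-1,v)\to(u,w,v)$ with $u<w\le v$. If $M$ is round and $u<w<v$, then all four steps in the second direction in the cube below $(u,w,v)$ are of this form. The Koszul complex at $(u,w,v)$ is then acyclic.

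Conversely, assume the vanishing and fix $u<w\le v$. For $u'\le u$, let $D(u',z)$ be the total complex of $M$ on the square $\{u'-1,u'\}\times\{w-1,w\}\times\{z\}$. The cone of $D(u',z-1)\to D(u',z)$ is the Koszul complex at $(u',w,z)$, which is acyclic for $z>v$. Since $D(u',z)=0$ for large $z$, the complex $D(u',v)$ is acyclic. Hence the kernel and cokernel of $M(u',w-1,v)\to M(u',w,v)$ do not depend on $u'\le u$. They vanish for $u'\ll0$.
\end{proof}

Let $M$ be round. For $(u,v)\in\Omega$ we set $M^\flat(u,v):=M(u,u,v)$. We let $Y$ act by the monodromy around $\varphi^{-1}(u,v)$ if $u<v$, and trivially on $M^\flat(0,0)$. If $(u,v)\le(u',v')$, then corresponding vertices of the two hexagons are comparable, where the origin counts as a degenerate hexagon. So $Y$ commutes with the structure maps. Extending by zero outside $\Omega$, we obtain a plane module $M^\flat$.

\begin{proposition}\label{prop:rotation}
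Let $M$ be round.
\begin{itemize}
\item[1)] If $u<v$, then $\beta_{i,(u,u,v)}(M)=\dim H_i(M^\flat,(u,v))$ for all $i$.
\item[2)] $M^\flat$ is capped if and only if $M$ has no birth and no death at the origin.
\end{itemize}
Moreover, every capped plane module is of the form $M^\flat$ for some round $M$.
\end{proposition}

\begin{proof}
For $z\in\{v-1,v\}$, the steps from $(u-1,u-1,z)$ in the first two directions lie within a fibre. Applying Remark~\ref{rem:square} to the two horizontal faces of the cube below $(u,u,v)$ gives 1).

Put $C=M^\flat(-1,0)$. The colimit of $M$ over the points strictly below the origin is its colimit over the hexagon $\varphi^{-1}(-1,0)$, which is $C/TC$. This gives 2).

Let now $N$ be capped. Project $\Z^3$ along the diagonal onto the triangular lattice in a plane. Choose a ray from the origin which meets no other lattice point and lies outside the image of the convex sector $\{p_3\ge p_1,\ p_3\ge p_2\}$. For a unit step, let $\omega$ be the signed number of times its projection crosses the ray, with $\omega=0$ if an endpoint lies on the diagonal. Set $M(p):=N(\varphi(p))$, and let each step of $M$ be $Y^\omega$ times the corresponding map of $N$.

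If a unit square has no vertex on the diagonal, then its projection does not contain the origin, so the two paths around it have the same total $\omega$. If it has a vertex on the diagonal, then the untwisted composite factors through some $N(u,u)$. As $Y$ acts trivially there, the powers of $Y$ have no effect. Thus all unit squares commute, and $M$ is round. Each hexagon has monodromy $Y$, and no step inside the sector is twisted. Hence $M^\flat=N$.
\end{proof}

\section{Systems of extensions}

\subsection{Systems and their solutions}

\begin{definition}
A \emph{system} consists of variables $1,\dots,n$, two distinguished variables $x\ne z$, and finitely many conditions $\Ext(a,b,c)$ and $\Sum(a,b,c)$, each on three distinct variables. A \emph{solution} is a tuple $(V_1,\dots,V_n)$ in $\A$ such that
\begin{itemize}
\item[1)] for each $\Ext(a,b,c)$, there is an exact sequence $0\to V_a\to V_c\to V_b\to0$;
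\item[2)] for each $\Sum(a,b,c)$, we have $V_c\cong V_a\oplus V_b$;
\item[3)] there is $C\in\A$ with $TC\cong V_x$ and $C/TC\cong V_z$.
\end{itemize}
\end{definition}

We fix a system for the rest of this section. Our aim is to express it by a shape.

\subsection{Staircases}

A \emph{staircase} is an upset $P=\{(u,v)\mid v\ge f(u)\}$, where $f\colon\Z\to\Z\cup\{\infty\}$ is non-increasing, infinite for $u\ll0$, and finite and constant for $u\gg0$. We call $f(u)$ the \emph{height} of $P$ in column $u$. If $f(u)<f(u-1)$, we say that $P$ \emph{drops} in column $u$. Then $(u,f(u))$ is an \emph{outer corner}, and $(u,f(u-1))$ is an \emph{inner corner} if $f(u-1)$ is finite.

For $V\in\A$, let $V[P]$ be the functor which is constant with value $V$ on $P$ and zero elsewhere. Its Koszul homology is $V$ in degree $0$ at the outer corners, $V$ in degree $1$ at the inner corners, and zero otherwise.

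We will draw two staircases $P_i$ and $Q_i$ for each variable $i$. An \emph{order} is a list of these $2n$ symbols, read from bottom to top. It is \emph{separated} if each $P_i$ is immediately followed by $Q_i$. For a condition on $(a,b,c)$, consider the orders which begin with
\begin{align*}
\sigma_1&\colon\ P_a\,Q_a\,P_b\,Q_b\,P_c\,Q_c, &
\sigma_2&\colon\ P_c\,P_a\,P_b\,Q_a\,Q_b\,Q_c,\\
\sigma_3&\colon\ P_a\,P_b\,Q_c\,P_c\,Q_a\,Q_b, &
\sigma_4&\colon\ P_c\,Q_a\,Q_b\,P_a\,P_b\,Q_c,
\end{align*}
and continue with the other variables in a fixed separated order. The \emph{schedule} is the list of orders obtained by writing
\[
\sigma_1,\ \sigma_2,\ \sigma_3,\ \sigma_4,\ \sigma_3,\ \sigma_2,\ \sigma_1
\]
for each condition in turn, and ending with a separated order that begins with $P_x\,Q_x\,P_z\,Q_z$. We now draw the staircases from left to right.

\emph{Opening.} We use $n$ columns. In the $i$-th of them, $P_i$ and $Q_i$ both drop from infinity. The heights are distinct and realize the first order of the schedule. Let $o_i$ be the outer corner of $P_i$ created here.

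\emph{Passages.} To pass from one order of the schedule to the next, we use the next $2n$ columns $u+1,\dots,u+2n$, and heights $h+1,\dots,h+2n$ lower than all heights used so far. The $j$-th staircase of the new order drops in column $u+j$ to height $h+j$. There is one exception. For a condition $\Sum(a,b,c)$, the first two drops in the passage from $\sigma_4$ to $\sigma_3$ are interchanged: $P_b$ drops to $h+2$ in column $u+1$, and $P_a$ drops to $h+1$ in column $u+2$.

\emph{Closing.} For each $i\ne x,z$, we use one column in which $Q_i$ drops to the height of $P_i$. We then translate the picture so that all heights used so far exceed $3$ and the next column is $-4$. The last drops are as follows.
\[
\begin{array}{l|cccccc}
\text{column}&-4&-3&-2&-1&0&1\\ \hline
\text{staircase}&P_x&P_z&Q_x&Q_z&Q_x&Q_z\\
\text{new height}&0&0&2&3&0&0
\end{array}
\]

Let $\B'\subseteq\N\times\Z^2$ consist of the outer corners of the $P_i$ in degree $0$, the inner corners of the $P_i$ and the outer corners of the $Q_i$ in degree $1$, and the inner corners of the $Q_i$ in degree $2$. All these corners are distinct points. Every line that meets $\B'$, except row $0$, meets it in exactly two elements, placed as in Lemma~\ref{lem:lines}~2). Row $1$ does not meet $\B'$.

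\begin{remark}\label{rem:persist}
If one staircase is below another in two consecutive orders, then it stays below during the passage, because it drops first. The only exception is the pair $P_a,P_b$ in the exceptional passage.
\end{remark}

\subsection{From modules to solutions}

\begin{proposition}\label{prop:sound}
Let $N$ be a capped plane module with $\Sh(N)\subseteq\B'$. Then the modules $V_i:=H_0(N,o_i)$ form a solution.
\end{proposition}

\begin{proof}
The corners of $P_i$ and $Q_i$ are connected to $o_i$ by lines other than row $0$. By Lemma~\ref{lem:lines}~2), the Koszul homology at each of them is isomorphic to $V_i$.

Consider a passage which is not exceptional, and put $N_j:=N(u+j,h+j)$. The only points of $\B'$ below $(u+2n,h+2n)$ are the new outer corners $(u+j,h+j)$. Hence $N_0=0$. By Lemma~\ref{lem:lines}~1), both steps out of $N_{j-1}$ are isomorphisms. Remark~\ref{rem:square} now shows that $N_{j-1}\to N_j$ is injective with cokernel $V_i$ if the $j$-th staircase is $P_i$, and surjective with kernel $V_i$ if it is $Q_i$.

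Take a condition on $(a,b,c)$. The passage into $\sigma_4$ gives
\[
\dim V_c-\dim V_a-\dim V_b=\dim N_3\ge0.
\]
If the condition is $\Ext(a,b,c)$, the passage from $\sigma_4$ to $\sigma_3$ gives an exact sequence $0\to V_a\to N_2\to V_b\to0$ and an embedding $V_c\to N_2$. By the inequality, this embedding is an isomorphism.

If the condition is $\Sum(a,b,c)$, the latter passage is exceptional. Here
\[
N(u+1,h+1)=0,\qquad N(u+2,h+1)\cong V_a,\qquad N(u+1,h+2)\cong V_b.
\]
The Koszul complex at $(u+2,h+2)$ is acyclic, so $N_2\cong V_a\oplus V_b$. The argument above still applies for $j=3$, and gives $V_c\cong N_2$ as before.

Finally, put $C=N(-1,0)$. Since $N$ is capped, we have $H_1(N,(0,0))\cong TC$ and $H_1(N,(1,0))\cong C/TC$. These two points are corners of $Q_x$ and $Q_z$, respectively.
\end{proof}

\subsection{From solutions to modules}

\begin{proposition}\label{prop:complete}
For every solution $(V_1,\dots,V_n)$, there is a capped plane module $N$ with $\Sh(N)\subseteq\B'$ and $H_0(N,o_i)\cong V_i$ for all $i$.
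\end{proposition}

\begin{proof}
We construct $N$ on vertical strips, one for the opening, one for each passage and one for the closing. Consecutive strips share a column, and we glue them along an isomorphism of their restrictions to it.

On each strip, $N$ will be the cokernel of a monomorphism whose source has a filtration with factors $V_i[Q_i]$ and whose target has a filtration with factors $V_i[P_i]$, one for each $i$. A Koszul complex involves only two adjacent columns, so it can be computed in one strip. As the corners are distinct, the long exact sequences then give $\Sh(N)\subseteq\B'$ and $H_0(N,o_i)\cong V_i$.

In the opening, and in a passage between separated orders, we take the \emph{standard module} $\bigoplus_iV_i[P_i]/V_i[Q_i]$.

Consider next the passages of a condition on $(a,b,c)$. The other variables contribute their standard summands, which we omit. Put $C=V_c$, and identify $V_a$ with a submodule of $C$ with quotient $V_b$. Define submodules of the constant functor $C$ by
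\begin{align*}
U&:=V_a[P_a]+C[P_b], & U'&:=C[P_c],\\
K&:=V_a[Q_a]+C[Q_b], & K'&:=C[Q_c].
\end{align*}
Where $P_a$ is below $P_b$, the functor $U$ is an extension of $V_b[P_b]$ by $V_a[P_a]$, and similarly for $K$. For a condition $\Sum(a,b,c)$, we write $C=V_a\oplus V_b$ and take $U:=V_a[P_a]\oplus V_b[P_b]$ instead. This agrees with the previous formula where $P_a$ is below $P_b$, and it also covers the exceptional passage.

We let $N$ be the cokernel of the monomorphism $K\oplus K'\to U\oplus U'$ given by
\begin{align*}
f_{12}(y,y')&=(y,y') &&\text{in the passages between $\sigma_1$ and $\sigma_2$,}\\
f_{23}(y,y')&=(y+y',y) &&\text{in the passages between $\sigma_2$ and $\sigma_3$,}\\
f_{34}(y,y')&=(y',y) &&\text{in the passages between $\sigma_3$ and $\sigma_4$.}
\end{align*}
The first map requires $K\subseteq U$ and $K'\subseteq U'$. The second requires $K\subseteq U\cap U'$ and $K'\subseteq U$. The third requires $K'\subseteq U$ and $K\subseteq U'$. In each case these inclusions follow from height relations common to the two orders, so they hold on the whole strip by Remark~\ref{rem:persist}.

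It remains to compare the cokernels in the shared columns. In a column with order $\sigma_1$, the quotient $U/K$ equals $V_a$ between the heights of $P_a$ and $Q_a$, equals $V_b$ between those of $P_b$ and $Q_b$, and vanishes elsewhere. So $\Coker f_{12}$ is isomorphic to the standard module there. In a column with order $\sigma_2$ we have $K'\subseteq K$ and $U\subseteq U'$. Therefore
\[
\gamma(y,y')=(y+y',-y')\qquad\text{and}\qquad\alpha(w,w')=(w,w+w')
\]
are automorphisms of the source and the target, and $f_{23}=\alpha f_{12}\gamma$. In a column with order $\sigma_3$ we have $K\subseteq K'$. There $f_{23}$ is the composite of the automorphism $(y,y')\mapsto(y,y+y')$ with $f_{34}$.

In the closing, we choose $C$ with $TC\cong V_x$ and $C/TC\cong V_z$. We replace the standard summands of $x$ and $z$ by
\[
\bigl((TC)[P_x]+C[P_z]\bigr)\big/\bigl((TC)[Q_x]+C[Q_z]\bigr).
\]
In the initial column this is isomorphic to their sum, as in the case of $\sigma_1$. The resulting $N$ has finite support contained in $\Omega$, and the step $N(-1,0)\to N(0,0)$ is the projection $C\to C/TC$.
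\end{proof}

We can now pass to three parameters.

\begin{theorem}\label{thm:systems}
From a system one can compute a finite set $\B\subseteq\N\times\Z^3$ and points $p_1,\dots,p_n\in\Z^3$ with the following property. Over every field, the set \eqref{eq:set}, with $s=n$, is the set of dimension vectors $(\dim V_1,\dots,\dim V_n)$ of the solutions.
\end{theorem}

\begin{proof}
If $o_i=(u,v)$, put $p_i=(u,u,v)$, and note that $u<0<v$. Choose $R$ larger than the absolute values of all coordinates of all corners. Start with all pairs $(i,p)$ such that $0\le i\le3$, the point $p\in[-R,R]^3$ has two equal coordinates, $\min_jp_j\le1$ and $\max_jp_j\ge0$. Let $\B$ be obtained by removing
\begin{itemize}
\item[1)] the pairs $(i,(u,u,v))$ with $u<v$ and $(i,(u,v))\notin\B'$;
\item[2)] the pairs $(0,(0,0,0))$ and $(1,(0,0,0))$.
\end{itemize}

Given a solution, take $N$ as in Proposition~\ref{prop:complete}, and a round $M$ with $M^\flat=N$. By Lemma~\ref{lem:round} and Proposition~\ref{prop:rotation}, we have $\Sh(M)\subseteq\B$ and $\beta_{0,p_i}(M)=\dim V_i$.

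Conversely, let $M$ have finite length and $\Sh(M)\subseteq\B$. Its births have a coordinate $\ge0$, and the degrees of its socle have a coordinate $\le0$. So its support lies in $\varphi^{-1}(\Omega)$, and $M$ is round by Lemma~\ref{lem:round}. By Proposition~\ref{prop:rotation}, the module $N=M^\flat$ is capped, and the part of its shape with $u<v$ lies in $\B'$.

The only other points where $N$ can have Koszul homology are $(0,0)$, $(1,0)$ and $(1,1)$. At the first two it lies in degree $1$, as $\B'$ allows. Since row $1$ does not meet $\B'$, Lemma~\ref{lem:lines}~1) shows that $N(0,0)\to N(0,1)$ is an isomorphism. The Koszul complex at $(1,1)$ is therefore acyclic. Thus $\Sh(N)\subseteq\B'$, and Proposition~\ref{prop:sound} gives a solution with $\dim V_i=\beta_{0,p_i}(M)$.
\end{proof}

\section{Jordan blocks and register machines}

\subsection{Definable relations}

We call $V\in\A$ \emph{nilpotent} if $T$ acts nilpotently on it. Then $V$ is a direct sum of blocks $k[T]/(T^j)$. Their sizes form a partition $\lambda(V)$, and their number is $\dim V/TV$.

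An \emph{extended system} is a finite list of conditions of the types $\Ext$, $\Sum$ and $\Top$, in which variables may be repeated. Here $\Top(V,W,Z)$ means that $W\cong TV$ and $Z\cong V/TV$. We call $Z$ the \emph{counter} of this condition.

\begin{lemma}\label{lem:extended}
From an extended system one can compute a system containing its variables, such that the possible tuples of dimensions of the counters are the same for the solutions of the system and for the nilpotent solutions of the extended system.
\end{lemma}

\begin{proof}
The two conditions $\Sum(a,b,c)$ and $\Sum(c,b,a)$ together say that $V_b=0$ and $V_a\cong V_c$. With auxiliary variables we can therefore express vanishing, isomorphisms and finite direct sums, and replace repeated variables by copies.

Let the conditions of the third type be $\Top(X_j,W_j,Z_j)$ for $1\le j\le r$. Replace them by exact sequences $0\to W_j\to X_j\to Z_j\to0$, and introduce distinguished variables with
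\[
V_x\cong\bigoplus_jX_j,\qquad V_z\cong\bigoplus_jZ_j.
\]
A nilpotent solution of the extended system gives a solution of the new system: we obtain $C$ by lengthening every block of $V_x$ by one.

Conversely, take a solution of the new system. Then $TV_z=0$, so $\dim Z_j\le\dim X_j/TX_j$ for all $j$. On the other hand,
\[
\dim V_x/TV_x=\dim TC/T^2C\le\dim C/TC=\dim V_z.
\]
All these inequalities are thus equalities, and the conditions $\Top(X_j,W_j,Z_j)$ hold. Finally, replace each module by its largest nilpotent submodule. This is an exact functor which preserves all the conditions and does not change the $Z_j$.
\end{proof}

A relation between nilpotent modules is \emph{definable} if it is a projection of the set of nilpotent solutions of an extended system, the same for all fields. Let $D_aV$ denote the module obtained from $V$ by multiplying the size of every block by the integer $a\ge1$.

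\begin{lemma}\label{lem:dilation}
For each $a\ge1$, the following relations are definable, by extended systems computable from $a$:
\begin{itemize}
\item[1)] $V'\cong D_aV$;
\item[2)] no block of $W$ has size divisible by $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Phi V:=\bigoplus_{j\ge0}T^jV$. Comparing multiplicities of blocks shows that $\Phi V$ is the only nilpotent module $U$ with $U\cong V\oplus TU$. So $\Phi$ is definable. The module $\Phi V/T\Phi V$ is killed by $T$ and has dimension $\dim V$. Using direct sums of such modules, we can define any linear equation with integer coefficients between dimensions. Since
\[
q(V):=\sum_i\lambda_i(V)^2=2\dim\Phi V-\dim V,
\]
the equation $q(V')=a^2q(V)$ is definable.

We claim that $V'\cong D_aV$ if and only if this equation holds and $V'$ has a filtration with $a$ factors, all isomorphic to $V$. This will prove 1). Necessity is clear.

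For sufficiency, we use a classical inequality (cf.~\cite[Ch.~II]{Mac}). The sum of the $r$ largest block sizes of a nilpotent module is the largest dimension of a submodule generated by $r$ elements. Submodules and quotients of a $k[T]$-module with $r$ generators again have $r$ generators. Hence this sum is subadditive in short exact sequences. Writing $\nu=\lambda(V')$ and $\mu=a\lambda(V)$, we get
\[
\nu_1+\dots+\nu_r\le\mu_1+\dots+\mu_r\qquad\text{for all }r.
\]
Multiply by $\nu_r-\nu_{r+1}\ge0$ and sum over $r$. This gives $\sum\nu_i^2\le\sum\nu_i\mu_i$, and so
\[
\sum_i(\mu_i-\nu_i)^2\le\sum_i\mu_i^2-\sum_i\nu_i^2=a^2q(V)-q(V')=0.
\]
Thus $\nu=\mu$, as claimed.

The relation in 2) holds if and only if $W\cong\bigoplus_{r=1}^{a-1}T^rD_aW_r$ for some nilpotent modules $W_r$.
\end{proof}

\subsection{Register machines}

A \emph{machine} has finitely many states, among them an initial state $q_0$ and a halting state. A \emph{configuration} is a pair $(q,j)$ of a state and an integer $j\ge1$. Each non-halting state $q$ carries a prime $a$ and one instruction, of one of the following two types:
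\begin{itemize}
\item[1)] \emph{multiply:} go from $(q,j)$ to $(q',aj)$;
\item[2)] \emph{test:} go from $(q,j)$ to $(q',j/a)$ if $a$ divides $j$, and to $(q'',j)$ otherwise.
\end{itemize}
We require that no instruction leads to $q_0$. A \emph{run} is a finite sequence of successive configurations from the initial state to the halting state. If the exponents of the primes in $j$ are viewed as registers, these are the increment and conditional decrement instructions of a register machine. Such machines compute all recursive functions, and the translation from programs is effective~\cite{Minsky}.

\begin{proposition}\label{prop:machine}
Let $H\subseteq\N^s$ be a recursively enumerable submonoid. From a program enumerating $H$, one can compute an extended system with counters $Z_1,\dots,Z_s$ such that $H$ is the set of vectors $(\dim Z_1,\dots,\dim Z_s)$ attained by its nilpotent solutions.
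\end{proposition}

\begin{proof}
Since $0\in H$, the program yields a total recursive function $g\colon\N\to\N^s$ with image $H$. Build a machine which clears its working registers, evaluates $g$ on its input register, and then empties the $s$ output registers. It passes through a marked state $q_l$ once for each unit removed from the $l$-th output register. After every instruction, insert a multiplication by a new prime which is never tested. Then no configuration can lead back to itself. The vectors that count the visits of a run to $q_1,\dots,q_s$ are exactly the elements of $H$.

Introduce a nilpotent variable $V_q$ for each state. A multiplication at $q$ sends the module $D_aV_q$ to $q'$. For a test at $q$, we require
\[
V_q\cong D_aW_q\oplus W'_q,
\]
where no block size of $W'_q$ is divisible by $a$, and we send $W_q$ to $q'$ and $W'_q$ to $q''$. For each $q\ne q_0$, we require $V_q$ to be isomorphic to the direct sum of the modules sent to $q$. Finally, let $Z_l\cong V_{q_l}/TV_{q_l}$. By Lemma~\ref{lem:dilation}, all this is expressed by an extended system.

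Let $m(q,j)$ be the number of blocks of size $j$ in $V_q$. The requirements say precisely that the finitely supported function $m$ satisfies
\begin{equation}\label{eq:flow}
m(\kappa)=\sum_{\kappa'\to\kappa}m(\kappa')
\end{equation}
for every configuration $\kappa$ whose state is not $q_0$. The sum is over the configurations with successor $\kappa$. Moreover, $\dim Z_l=\sum_jm(q_l,j)$.

The indicator function of a run satisfies~\eqref{eq:flow}, so every element of $H$ is attained. Conversely, let $m\neq0$ satisfy~\eqref{eq:flow}. Its support contains the successor of each of its non-halting configurations, and a predecessor of each of its non-initial configurations. The support is finite and has no cycles, so it contains a run. Subtracting the indicator function of this run leaves a non-negative solution of~\eqref{eq:flow}. By induction, $m$ is a sum of such indicator functions. As $H$ is a monoid, it contains $(\dim Z_1,\dots,\dim Z_s)$.
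\end{proof}

\section{Betti tables with prescribed shape}

\subsection{Universality}

We now put the three steps together.

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $H\subseteq\N^s$ be a recursively enumerable submonoid. From a program enumerating $H$, one can compute a finite set $\B\subseteq\N\times\Z^d$ and points $p_1,\dots,p_s\in\Z^d$ such that, over every field $k$,
\[
H=\{(\beta_{0,p_1}(M),\dots,\beta_{0,p_s}(M))\mid M\text{ has finite length and }\Sh(M)\subseteq\B\}.
\]
Conversely, if $k$ is computable, for example finite or equal to $\mathbb Q$, then every set of this form is a recursively enumerable submonoid of $\N^s$.
\end{theorem}

\begin{proof}
For $d=3$, combine Proposition~\ref{prop:machine}, Lemma~\ref{lem:extended} and Theorem~\ref{thm:systems}.

To pass from $d$ to $d+1$, replace $p_l$ by $(p_l,0)$, and each $(i,p)\in\B$ by the two pairs $(i,(p,0))$ and $(i+1,(p,1))$. A finite length module with shape in the new set has its births and its socle in the hyperplane $\Z^d\times\{0\}$. It is therefore the extension by zero of a $d$-parameter module $M$. The Betti numbers of such an extension at $(i,(p,0))$ and $(i+1,(p,1))$ both equal $\beta_{i,p}(M)$, and all others vanish. So the set $H$ is unchanged.

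For the converse, Betti numbers are additive on direct sums. Over a computable field, we can list the finite length modules by their matrices and compute their Koszul homology.
\end{proof}

\subsection{Consequences for Boij--S\"oderberg theory}

In the following corollaries, $k$ is any field and $d\ge3$.

\begin{corollary}\label{cor:undecidable}
There is no algorithm which decides whether a given finite subset of $\N\times\Z^d$ is the shape of a finite length module.
\end{corollary}

\begin{proof}
Given a Turing machine, let $H=\N$ if it halts and $H=\{0\}$ otherwise. A program enumerating $H$ can be computed from the machine. Take $\B$ and $p_1$ as in Theorem~\ref{thm:main}. The machine halts if and only if one of the finitely many subsets of $\B$ containing $(0,p_1)$ is the shape of a finite length module.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $\Gamma_R$ be the real convex cone spanned by the Betti tables of the finitely presented $d$-parameter modules with all Betti degrees in $[-R,R]^d$. For all sufficiently large $R$, the cone $\Gamma_R$ is not semialgebraic. In particular, it is not polyhedral, and the monoid of these Betti tables is not finitely generated. The same holds for modules of finite length.
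\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the monoid generated by the vectors $(1,j,j^2)$ for $j\in\N$, and let $[-R,R]^d$ contain all points of $\B$. The number
\[
\dim M(p)=\sum_i\sum_{q\le p}(-1)^i\beta_{i,q}(M)
\]
is a non-negative linear form on $\Gamma_R$. A module contributing to $\Gamma_R$ has finite length if and only if this form vanishes at all points $p$ of the box with a coordinate equal to $R$. Hence the tables of the finite length modules with shape in $\B$ span a face of $\Gamma_R$, cut out by linear equations.

If either of the cones in the statement were semialgebraic, then this face and its projections would be so as well. The convex hull of the points $(j,j^2)$ would then be semialgebraic. But it meets the parabola in an infinite discrete set.
\end{proof}

\begin{corollary}\label{cor:constants}
Let $\alpha>0$ be a real number which is the limit of a computable increasing sequence of rationals. Then there are a finite set $\B$ and points $p_1,p_2$ such that $\alpha$ is the smallest constant with
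\[
\beta_{0,p_2}(M)\le\alpha\,\beta_{0,p_1}(M)
\]
for all finite length modules $M$ with $\Sh(M)\subseteq\B$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $H=\{(a,b)\in\N^2\mid b<\alpha a\}\cup\{(0,0)\}$.
\end{proof}

\begin{remark}
Undecidability already occurs for a single set $\B$. Let $H$ be generated by the vectors $(1,j)$, where $j$ ranges over a recursively enumerable set that is not recursive. Then no algorithm decides, given $j$, whether some finite length module with shape in $\B$ has one birth at $p_1$ and $j$ births at $p_2$.

It is essential here that the other entries of the table are left free. Over a finite field, the realizability of a completely specified table can be decided by exhaustive search. Our argument does not settle whether one can decide, for $d=3$, if some multiple of a given table is realizable.
\end{remark}

\end{document}
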